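\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\re}{\mathrm{Re}\,}

\begin{document}

\begin{center}
\textbf{\large Estimates at every frequency in Beurling--Helson type theorems}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quotation}
{\small \textsc{Abstract.} The recent proof of Kahane's conjecture shows that for a non-constant real $\varphi$ the norms $\|e^{i\lambda\varphi}\|_{A(\T)}$ grow at least logarithmically on average. We estimate each norm separately. If $\varphi'$ has modulus of continuity $\omega$, then for all large $\lambda$
$$
\|e^{i\lambda\varphi}\|_{A(\T)}\geq \frac{c\,\log\lambda}{\omega(\lambda^{-1/4})\,(\log\log\lambda)^2}.
$$
For slowly decreasing $\omega$ this is optimal up to the double logarithms. It gives the sharp bound $c\log\lambda$ at every frequency as soon as $\omega(\delta)=O((\log\log 1/\delta)^{-2})$. We also show that a unimodular function of norm $M$ has symmetric almost periods of density $e^{-O(M)}$, which is best possible. This yields the bound $c\log\lambda$ whenever $\varphi'$ has bounded variation.

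References: 17 items.}

AMS 2020 Mathematics Subject Classification 42A20, 42A16
\end{quotation}

\begin{center}
\textbf{Introduction}
\end{center}

Let $\T=\R/2\pi\Z$. The Wiener algebra $A=A(\T)$ consists of the continuous functions on $\T$ for which
$$
\|f\|_A=\sum_{k\in\Z}|\widehat f(k)|<\infty .
$$

Beurling and Helson [1] proved that a continuous map $\varphi:\T\to\T$ with $\|e^{in\varphi}\|_A=O(1)$ is linear. For a nonlinear piecewise linear map these norms are of order $\log|n|$, and Kahane conjectured that the condition $\|e^{in\varphi}\|_A=o(\log|n|)$ already forces linearity (see [2, Ch.~VI]). Partial results were obtained by Lebedev [3], by Konyagin and Shkredov [4] and by Sanders [5]. The conjecture was settled by Ohrysko [6], who showed that for every non-constant real $\varphi\in A$
$$
\frac1T\int_a^{a+T}\|e^{i\lambda\varphi}\|_A\,d\lambda\geq c\log T,\qquad a\in\R,\quad T\geq T_\varphi . \eqno(1)
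$$
All these proofs use a long range of frequencies at once. As is pointed out in [6], they give no lower bound for an individual norm.

For smooth phases the classical estimates do hold at every frequency. Thus $\|e^{i\lambda\varphi}\|_A\simeq\sqrt{|\lambda|}$ for non-constant $\varphi\in C^2(\T)$ (see [2, Ch.~VI]). The classes $C^{1,\omega}(\T)$, where $\omega$ bounds the modulus of continuity of $\varphi'$, were studied by Lebedev [7]. Put $\chi(\delta)=\delta\omega(\delta)$. He proved that every non-constant real $\varphi\in C^{1,\omega}(\T)$ satisfies
$$
\|e^{i\lambda\varphi}\|_A\geq c\,|\lambda|\,\chi^{-1}(1/|\lambda|). \eqno(2)
$$
Assuming that $\omega(2\delta)<2\omega(\delta)$ for small $\delta$, he also constructed a nowhere linear $\varphi\in C^{1,\omega}(\T)$ with
$$
\|e^{i\lambda\varphi}\|_A\leq c\,\frac{|\lambda|}{\log|\lambda|}\,\chi^{-1}\Big(\frac{(\log|\lambda|)^2}{|\lambda|}\Big). \eqno(3)
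$$

When $\omega$ decreases slowly, the gap between (2) and (3) is exactly Kahane's logarithm. For $\omega(\delta)=(\log 1/\delta)^{-\alpha}$ the two bounds are $(\log|\lambda|)^{\alpha}$ and $(\log|\lambda|)^{1+\alpha}$. For $\omega(\delta)=(\log\log 1/\delta)^{-2}$ estimate (2) gives only $(\log\log|\lambda|)^2$. It is also known [8] that for a nonlinear absolutely continuous map no subsequence of the norms is bounded.

In \S~1 we recover the missing logarithm, up to a factor $(\log\log|\lambda|)^2$, at every frequency. Theorem 1 implies that for every non-constant real $\varphi\in C^{1,\omega}(\T)$ and all large $|\lambda|$
$$
\|e^{i\lambda\varphi}\|_A\geq \frac{c\,\log|\lambda|}{\omega(|\lambda|^{-1/4})\,(\log\log|\lambda|)^2}. \eqno(4)
$$
In particular, if $\omega(\delta)=O((\log\log 1/\delta)^{-2})$, then
$$
\|e^{i\lambda\varphi}\|_A\geq c\log|\lambda|\qquad\textrm{for all }|\lambda|\geq2 . \eqno(5)
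$$
So for such phases Kahane's conjecture is true along every sequence of frequencies, however sparse. For $\omega(\delta)=(\log 1/\delta)^{-\alpha}$ we get the lower bound $(\log|\lambda|)^{1+\alpha}(\log\log|\lambda|)^{-2}$. It exceeds both (1) and (2), and shows that the exponent $1+\alpha$ in Lebedev's example cannot be lowered, even along a subsequence.

The proof rests on a quantitative continuity property of bounded functions in $A$ (Lemma 1, proved in \S~2). Statements of this kind go back to Green and Konyagin [9] and to Sanders [10]; see also Croot and Sisask [11]. They underlie [3]--[5]. For a function of norm $M$ the loss in [9], [10] is exponential in a power of $M$ that is at least $2$. In Lemma 1 it is $\exp(CM\log^2M)$.

Several ingredients of that proof are borrowed. We use Talagrand's comparison theorem [12] together with Mehler's formula, as Pisier [13] does for Sidon systems. We also use an estimate of the type introduced by M\'ela [14]. Gaussian correlations give a linear rather than quadratic loss already in Rothvoss's proof [15] of Lovett's bound in communication complexity. Trading entropy for covariance is familiar from the work of Eldan [16].

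In \S~3 we show, by a different method, that for unimodular functions a symmetric form of this continuity property holds with the optimal loss $e^{CM}$ (Theorem 2). We deduce (5), with no condition on $\omega$, when $\varphi'$ has bounded variation (Theorem 3). This covers all the examples behind (3); see [7, Remark 4]. In \S~4 we pass to maps of the circle and to changes of variable.

We do not prove (5) in full generality. For the roughest $C^1$ phases our estimate falls short of it by a factor $o((\log\log|\lambda|)^2)$, and for phases that are merely continuous our methods give no such bound.

\smallskip

We write $\omega(g,\delta)=\sup_{|x-y|\leq\delta}|g(x)-g(y)|$. Given a continuous non-decreasing function $\omega$ with $\omega(0)=0$, the class $C^{1,\omega}(\T)$ is defined by the condition $\omega(\varphi',\delta)=O(\omega(\delta))$. Functions on $\T$ are regarded as periodic functions on $\R$, and $\|f\|_A=\infty$ if $f\notin A$. Complex conjugation preserves the norm, so in the proofs $\lambda>0$. The letters $c,C$ denote positive constants that may change from line to line.

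\begin{center}
\textbf{\S~1. Lower estimates}
\end{center}

\textbf{Theorem 1.} \emph{Let $\varphi\in C^1(\T)$ be real and non-constant, and put $d=\max\varphi'-\min\varphi'$. Let $0<r\leq1$ and $\omega(\varphi',r)\leq\kappa\leq d/60$. If $L=|\lambda|r\kappa\geq16$, then
$$
\|e^{i\lambda\varphi}\|_A\geq c\,\frac d\kappa\cdot\frac{\log L}{(\log\log L)^2},
$$
where $c>0$ is an absolute constant.}

\medskip

Taking $L$ constant leads to an estimate of the form (2). We take $L$ to be a power of $|\lambda|$ instead.

\medskip

\textbf{Corollary 1.} \emph{Every non-constant real $\varphi\in C^{1,\omega}(\T)$ satisfies $(4)$ for all large $|\lambda|$. If $\omega(\delta)=O((\log\log1/\delta)^{-2})$, it satisfies $(5)$. The constants are independent of $\lambda$.}

\medskip

\emph{Proof.} Take $r=\lambda^{-1/4}$ and $\kappa=C\omega(r)\geq\omega(\varphi',r)$. Since $\varphi'$ is non-constant, $\omega(\varphi',r)\geq cr$. So for large $\lambda$ we have $\kappa\leq d/60$ and $c\lambda^{1/2}\leq L\leq\lambda$, which gives (4). Estimate (5) follows, because the norms are always at least $1$. $\square$

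\medskip

\textbf{Corollary 2.} \emph{Suppose that $\omega(2\delta)<2\omega(\delta)$ and $\omega(\delta^2)\geq c\,\omega(\delta)$ for small $\delta$. Put $\Omega(\lambda)=\log|\lambda|/\omega(1/|\lambda|)$. Then every non-constant real $\varphi\in C^{1,\omega}(\T)$ satisfies
$$
\|e^{i\lambda\varphi}\|_A\geq c\,\Omega(\lambda)(\log\log|\lambda|)^{-2}
$$
for all large $|\lambda|$, and some such $\varphi$ satisfies $\|e^{i\lambda\varphi}\|_A=O(\Omega(\lambda))$.}

\medskip

\emph{Proof.} The first assertion follows from (4). The right-hand side of (3) equals $c\log\lambda/\omega(\delta)$, where $\chi(\delta)=(\log\lambda)^2/\lambda$. For large $\lambda$ we have $\delta\geq1/\lambda$, which gives the second assertion. $\square$

\medskip

The main step towards Theorem 1 is the following lemma, proved in \S~2.

\medskip

\textbf{Lemma 1.} \emph{For each $\varepsilon\in(0,1)$ there is a constant $C_\varepsilon$ with the following property. Let $f$ be a trigonometric polynomial with $\|f\|_\infty\leq1$ and $\|f\|_A\leq M$, where $M\geq2$, and let $0<r\leq1$. Then there are a probability measure $\nu$ on $[-r,r]$ and a number $h$,
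$$
r\exp(-C_\varepsilon M\log^2M)\leq h\leq r, \eqno(6)
$$
such that the function $v(x)=\int f(x+t)\,d\nu(t)$ satisfies, for all $x$,}
$$
\int|f(x+t)-v(x)|\,d\nu(t)\leq\varepsilon, \eqno(7)
$$
$$
|v(x+h)-v(x)|\leq\varepsilon. \eqno(8)
$$

\emph{Proof of Theorem} 1. Put $u=e^{i\lambda\varphi}$ and $\varepsilon=1/100$. We cut the spectrum of $u$ into about $d/\kappa$ disjoint bands and show that each band contributes almost $\log L$ to the norm.

Let $K$ be the Fej\'er kernel on $\R$, that is, the probability density with $\int K(t)e^{i\xi t}dt=(1-|\xi|)_+$. Fix an absolute constant $B$ so large that
$$
\int\min(2,66|t|/B)\,K(t)\,dt\leq\varepsilon .
$$
Consider the numbers $a=\min\varphi'+jB\kappa$, where $j\geq0$ is an integer and $jB\kappa\leq d/2$. There are at least $d/(2B\kappa)$ of them. With $W=B\lambda\kappa/2$, put
$$
f_a(x)=\int u(x+t)e^{-i\lambda at}\,WK(Wt)\,dt .
$$
Then $\|f_a\|_\infty\leq1$ and $\widehat{f_a}(k)=\widehat u(k)(1-|k-\lambda a|/W)_+$. So the $f_a$ are trigonometric polynomials with disjoint spectra, and $\sum_a\|f_a\|_A\leq\|u\|_A$. It is enough to prove that for each $a$
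$$
\|f_a\|_A\geq c\,\frac{\log L}{(\log\log L)^2}. \eqno(9)
$$

Fix $a$. Since $a+30\kappa\leq\max\varphi'$, there is a closed interval $J\subset\R$ with endpoints $y,z$ such that
$$
\varphi'(y)=a,\qquad\varphi'(z)=a+30\kappa,\qquad a\leq\varphi'\leq a+30\kappa\quad\textrm{on }J .
$$
Let $J_m$ be the closed $mr$-neighborhood of $J$. On $J_3$ we have $|\varphi'-a|\leq33\kappa$. Hence for $x\in J_2$ and all $t$
$$
|u(x+t)e^{-i\lambda at}-u(x)|\leq\min(2,33\lambda\kappa|t|);
$$
for $|t|>r$ the right-hand side equals $2$. By the choice of $B$,
$$
|f_a-u|\leq\varepsilon\quad\textrm{on }J_2 . \eqno(10)
$$

Apply Lemma 1 to $f_a$ with $M=\max(2,\|f_a\|_A)$. By (7) and (10), for $x\in J_1$ we have $\int|u(x+t)-v(x)|\,d\nu(t)\leq2\varepsilon$. Thus $1-2\varepsilon\leq|v|\leq1$ on $J_1$. Write $v=|v|e^{i\theta}$, with $\theta$ real and continuous on $J_1$. Then
$$
\int|u(x+t)-e^{i\theta(x)}|\,d\nu(t)\leq4\varepsilon,\qquad x\in J_1 . \eqno(11)
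$$

Put $\delta=1/(10\lambda\kappa)$, so that $\delta\leq r$. We claim that
$$
|\theta(x+s)-\theta(x)-\lambda s\varphi'(x)|\leq1/2\qquad\textrm{if }x,\,x+s\in J_1,\quad0\leq s\leq\delta . \eqno(12)
$$
Indeed, by (11) there is $t\in[-r,r]$ with
$$
|u(x+t)-e^{i\theta(x)}|+|u(x+s+t)-e^{i\theta(x+s)}|\leq8\varepsilon .
$$
So, modulo $2\pi$, the number $\theta(x+s)-\theta(x)$ is within $4\pi\varepsilon$ of $\lambda(\varphi(x+s+t)-\varphi(x+t))$. The latter is within $2\lambda\kappa\delta=1/5$ of $\lambda s\varphi'(x)$. Therefore $\theta(x+s)-\theta(x)-\lambda s\varphi'(x)$ is within $1/2$ of $2\pi\Z$. It is continuous in $s$ and vanishes at $s=0$, and (12) follows.

Suppose that $h\geq\delta$, and put $\Theta(x)=\theta(x+h)-\theta(x)$ for $x\in J$. Divide $[x,x+h]$ into at most $2h/\delta$ intervals of length at most $\delta$ and apply (12) to each of them. We get
$$
|\Theta(x)-\lambda h\varphi'(x)|\leq h/\delta+\lambda\kappa h=11\lambda\kappa h .
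$$
Consequently
$$
\Theta(z)-\Theta(y)\geq(30-22)\lambda\kappa h\geq4/5 .
$$
On the other hand, (8) gives $|e^{i\Theta}-1|\leq5\varepsilon$ on $J$. So the continuous function $\Theta$ stays within $1/10$ of $2\pi\Z$ on $J$, and $|\Theta(z)-\Theta(y)|\leq1/5$. This is a contradiction.

Thus $h<\delta$, and (6) gives $C_\varepsilon M\log^2M\geq\log L$. Hence $M\geq c\log L/(\log\log L)^2$. By (10) we have $\|f_a\|_A\geq1-\varepsilon$, so $\|f_a\|_A\geq M/3$. This proves (9). $\square$

\medskip

\emph{Remark} 1. Outside $J_3$ we used only that $|u|\leq1$. Therefore Corollary 1 holds for every continuous real $\varphi$ on $\T$ that is nonlinear and of class $C^{1,\omega}$ on some interval. One chooses the levels $a$ and the intervals $J$ within a fixed interior subinterval on which $\varphi'$ is non-constant.

\begin{center}
\textbf{\S~2. Quantitative continuity}
\end{center}

In this section we prove Lemma 1. Let $f$ and $M$ be as in its statement. We may assume that $f\neq0$. Put $w_k=|\widehat f(k)|$. All sums over $k$ are taken over the finite set where $w_k>0$.

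For a probability measure $\mu$ on $\R$ write $\mu_k=\int e^{ikt}d\mu(t)$. The relative entropy is $D(\mu|\rho)=\int\log(d\mu/d\rho)\,d\mu$, with the value $+\infty$ if $\mu$ is not absolutely continuous with respect to $\rho$. It is non-negative, vanishes only for $\mu=\rho$, and is weakly lower semicontinuous in $\mu$.

We first construct a measure of small entropy whose high convolution power is subgaussian. The subgaussian property will give (7), and the presence of a convolution root will give (8).

\medskip

\textbf{Lemma 2.} \emph{Let $\rho$ be a probability measure on a compact interval, let $\Lambda>0$, and let $N$ be a positive integer. There is a probability measure $\mu$ with
$$
D(\mu|\rho)\leq\Lambda M\log(N+1)
$$
such that $\tau=\mu^{*N}$ satisfies, for all complex $z_k$,}
$$
\int\exp\Big(\re\sum_kz_k\sqrt{w_k}\,(e^{ikt}-\tau_k)\Big)d\tau(t)\leq\exp\Big(\frac1{2\Lambda}\sum_k|z_k|^2\Big). \eqno(13)
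$$

\emph{Proof.} Among the probability measures on the interval choose $\mu$ that minimizes
$$
D(\mu|\rho)+\Lambda\sum_kw_k\log\Big(\frac1N+1-|\mu_k|^2\Big).
$$
A minimizer exists by compactness and lower semicontinuity. Each logarithm ranges over an interval of length $\log(N+1)$, so comparison with $\rho$ gives the bound for $D(\mu|\rho)$.

Put $\sigma_k=N^{-1}+1-|\mu_k|^2$ and $b_k=\Lambda w_k/\sigma_k$. The logarithm lies below its tangent at $\sigma_k$. Hence $\mu$ also minimizes the functional
$$
\pi\mapsto D(\pi|\rho)-\sum_kb_k|\pi_k|^2 .
$$
Let $\widetilde\mu$ be the probability measure proportional to $\exp(2\re\sum_kb_k\overline{\mu_k}e^{ikt})\,d\rho(t)$. Up to an additive constant, the last functional equals
$$
D(\pi|\widetilde\mu)-\sum_kb_k|\pi_k-\mu_k|^2 .
$$
Comparing $\pi=\mu$ with $\pi=\widetilde\mu$ we find $D(\mu|\widetilde\mu)\leq0$, so $\mu=\widetilde\mu$. Thus for every $\pi$
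$$
D(\pi|\mu)\geq\sum_kb_k|\pi_k-\mu_k|^2 .
$$

Let $Y(t)=\re\sum_kz_k\sqrt{w_k}\,(e^{ikt}-\mu_k)$, and take $\pi$ proportional to $e^Yd\mu$. Then
\begin{align*}
\log\int e^Yd\mu&=\int Y\,d\pi-D(\pi|\mu)\\
&\leq\sum_k\big(|z_k|\sqrt{w_k}\,|\pi_k-\mu_k|-b_k|\pi_k-\mu_k|^2\big)\leq\frac1{4\Lambda}\sum_k\sigma_k|z_k|^2 .
\end{align*}
This bound does not depend on the arguments of the $z_k$. Now use the identity
$$
e^{ik(t+t')}-\mu_k^n=e^{ikt'}(e^{ikt}-\mu_k)+\mu_k(e^{ikt'}-\mu_k^{n-1}),
$$
where $t$ has law $\mu$ and $t'$ has law $\mu^{*(n-1)}$. Integrating first in $t$ and arguing by induction on $n$, we see that the logarithm of the left-hand side of (13) is at most
$$
\frac1{4\Lambda}\sum_k|z_k|^2\,\sigma_k\sum_{j=0}^{N-1}|\mu_k|^{2j}.
$$
Finally, $\sigma_k\sum_{j<N}|\mu_k|^{2j}\leq1+(1-|\mu_k|^{2N})\leq2$. $\square$

\medskip

Let $\gamma$ be the standard Gaussian measure on $\R^n$, with coordinate functions $g_1,\dots,g_n$. We need Talagrand's comparison theorem [12], in the operator form given in [13].

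\medskip

\emph{Suppose that real random variables $X_1,\dots,X_n$ on a probability space $(\Omega,\tau)$ satisfy $\int\exp(\sum y_jX_j)\,d\tau\leq e^{|y|^2/2}$ for all $y\in\R^n$. Then there is a linear operator $T:L^1(\gamma)\to L^1(\tau)$ with $Tg_j=X_j$ for all $j$ and $\|T\|\leq C_0$, where $C_0$ is an absolute constant.}

\medskip

\textbf{Lemma 3.} \emph{Suppose that $\tau$ satisfies $(13)$. For $x\in\R$ put
$$
F_x(t,t')=\sum_k\widehat f(k)e^{ikx}(e^{ikt}-\tau_k)(e^{ikt'}-\tau_k).
$$
Then $\iint|F_x|^2d\tau\,d\tau\leq C\Lambda^{-1}\log M$, where $C$ is an absolute constant.}

\medskip

\emph{Proof.} Write $e_k(t)=e^{ikt}$ and $c_k=\widehat f(k)e^{ikx}$. Let $X(t)\in\R^n$ be the vector formed by the real and imaginary parts of the numbers $\sqrt{\Lambda w_k}\,(e^{ikt}-\tau_k)$. By (13) the theorem above applies to $X$. Let $Q=T^*:L^\infty(\tau)\to L^\infty(\gamma)$, extended to complex functions by linearity. Then $\|Q\|\leq C_0$ and
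$$
\int g\,Qe_k(g)\,d\gamma(g)=\int X(t)e_k(t)\,d\tau(t). \eqno(14)
$$

For almost every $g$ the functional $p\mapsto Qp(g)$ has norm at most $C_0$ on the finite-dimensional span of the $e_k$, taken with the uniform norm. Apply such functionals in each variable to $f(x+t+t')=\sum c_ke_k(t)e_k(t')$. We obtain
$$
\Big|\sum_kc_k\,Qe_k(g)\,Qe_k(g')\Big|\leq C_0^2
$$
for all $g,g'$ in a set of full measure.

Let $O$ be an orthogonal transformation of $\R^n$. For $-1\leq s\leq1$ put
$$
P(s)=\sum_kc_k\iint Qe_k(g)\;Qe_k\big(O(sg+\sqrt{1-s^2}\,g')\big)\,d\gamma(g)\,d\gamma(g').
$$
Then $|P(s)|\leq C_0^2$. By Mehler's formula $P(s)=\sum_{j\geq0}p_js^j$, where
$$
p_j=\sum_kc_k\int\Pi_j(Qe_k)\,\Pi_j((Qe_k)\circ O)\,d\gamma
$$
and $\Pi_j$ is the projection onto the span of the Hermite polynomials of degree $j$. The Cauchy inequality gives $\sum_j|p_j|\leq C_0^2M$. By (14),
$$
p_1=\iint f(x+t+t')\,\langle OX(t),X(t')\rangle\,d\tau(t)\,d\tau(t').
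$$
Let $m=\lceil\log_2M\rceil$. The polynomial $\sum_{j\leq m}p_j(s/2)^j$ is bounded by $2C_0^2$ on $[-1,1]$. Bernstein's inequality at $s=0$ therefore gives
$$
|p_1|\leq4C_0^2m. \eqno(15)
$$

If $|\zeta|=1$, the bilinear form $\re(\zeta\xi\xi')$ on $\mathbb C=\R^2$ is given by an orthogonal matrix. Since $|c_k|=w_k$, both the real and the imaginary part of $\Lambda F_x(t,t')$ have the form $\langle OX(t),X(t')\rangle$. Moreover, $F_x$ has mean zero in each variable, and $f(x+t+t')-F_x(t,t')$ is a function of $t$ plus a function of $t'$. So, by (15),
$$
\Lambda\iint|F_x|^2d\tau\,d\tau=\Lambda\iint f(x+t+t')\overline{F_x(t,t')}\,d\tau\,d\tau\leq8C_0^2m .\qquad\square
$$

\medskip

\emph{Proof of Lemma} 1. Put $\ell=\lceil35/\varepsilon^2\rceil$, $N=\lceil8M^2/\varepsilon^2\rceil$ and $r'=r/(N\ell)$. Let $\Lambda$ be a multiple of $\log M$, with a coefficient depending only on $\varepsilon$, such that the bound in Lemma 3 is at most $\ell^{-2\ell-2}$. Apply Lemma 2 with $\rho$ the uniform distribution on $[-r',r']$, and put $\nu=\tau^{*\ell}=\mu^{*N\ell}$. This measure is supported on $[-r,r]$.

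We prove (7). Fix $x$, let $t_1,\dots,t_\ell$ be independent with law $\tau$, and put $Y=f(x+t_1+\dots+t_\ell)$. Write
$$
Y-v(x)=\sum_{i=1}^\ell\psi(t_i)+Z,\qquad\psi(t)=\mathbb E(Y\,|\,t_1=t)-v(x).
$$
Let $E_i$ denote integration in $t_i$. The projections $\prod_{i\in S}(I-E_i)\prod_{i\notin S}E_i$ are mutually orthogonal and sum to $I$. The function $Z$ is the sum of the components of $Y$ with $|S|\geq2$. Also $(I-E_i)(I-E_j)Y=F_{x'}(t_i,t_j)$, where $x'$ is $x$ plus the remaining variables. So, by Lemma 3,
$$
\mathbb E|Z|^2\leq\sum_{i<j}\mathbb E|(I-E_i)(I-E_j)Y|^2\leq\ell^{-2\ell}.
$$

Let $\zeta$ be a fourth root of unity. If $\re(\zeta\psi(t_i))\geq3/\ell$ for all $i$, then $|Z|\geq1$, because $|Y-v(x)|\leq2$. By independence, $\tau\{\re(\zeta\psi)\geq3/\ell\}\leq\ell^{-2}$. Hence $|\psi|^2\leq18/\ell^2$ outside a set of measure at most $4/\ell^2$, while $|\psi|\leq2$ everywhere. Therefore
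$$
\mathbb E|Y-v(x)|^2=\ell\int|\psi|^2d\tau+\mathbb E|Z|^2\leq35/\ell\leq\varepsilon^2,
$$
which gives (7).

We turn to (6) and (8). For all $x$ and $h$,
$$
|v(x+h)-v(x)|\leq\Psi(h):=\sum_kw_k|\mu_k|^N|e^{ikh}-1|.
$$
Since $y^N(1-y)\leq1/N$ on $[0,1]$,
$$
\iint\Psi(t-t')\,d\mu(t)\,d\mu(t')\leq\sum_kw_k|\mu_k|^N\sqrt{2(1-|\mu_k|^2)}\leq M\sqrt{2/N}\leq\varepsilon/2 .
$$
So for some $t'\in[-r',r']$ the closed set $E=\{t\in[-r',r']:\Psi(t-t')\leq\varepsilon\}$ has $\mu(E)\geq1/2$.

Put $D=D(\mu|\rho)$. By Jensen's inequality, $D\geq\mu(E)\log(1/\rho(E))-\log2$. Hence $\rho(E)\geq e^{-2D}/4$, and $E$ contains a point $t$ with $|t-t'|\geq r'e^{-2D}/4$. Take $h=|t-t'|$. The function $\Psi$ is even, so (8) holds. Since $h\leq2r'\leq r$ and $D\leq\Lambda M\log(N+1)\leq C_\varepsilon M\log^2M$, we also have (6). $\square$

\begin{center}
\textbf{\S~3. Symmetric almost periods}
\end{center}

The factor $(\log\log|\lambda|)^2$ in (4) comes from the factor $\log^2M$ in (6). If the function is unimodular and we compare only its values at symmetric points, both logarithms can be removed.

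\medskip

\textbf{Theorem 2.} \emph{For each $\varepsilon>0$ there is a constant $C_\varepsilon$ with the following property. Let $u\in A(\T)$, $|u|=1$, $M=\|u\|_A$, and let $0<r\leq\pi$. Then there is a probability measure $\mu$ on $[-r,r]$, with density at most $r^{-1}e^{C_\varepsilon M}$, such that}
$$
\int|u(x+h)-u(x-h)|^2d\mu(h)\leq\varepsilon\qquad\textrm{\emph{for all} }x .
$$

\emph{Proof.} Let $\Delta(h)=(1-|h|/r)_+$ for $|h|\leq\pi$. Its Fourier coefficients are non-negative. For $R>0$ put
$$
\eta(h)=\eta_0\,\Delta(h)\exp\Big(R\sum_k|\widehat u(k)|\cos kh\Big),
$$
where $\eta_0>0$ is chosen so that $d\mu=\eta^2\,dh/2\pi$ is a probability measure. The density of $\mu$ is at most $\frac3{2r}e^{4RM}$, and $M\geq1$. It suffices to show that the integral in the theorem is $o(1)$. Here and below, $o(1)$ denotes a quantity that tends to $0$ as $R\to\infty$, uniformly in $u$, $r$ and $x$.

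Fix $x$, put $c_k=\widehat u(k)e^{ikx}$, and consider the functions
$$
p(h)=\frac{u(x+h)+u(x-h)}2=\sum_kc_k\cos kh,
$$
$$
q(h)=\frac{u(x+h)-u(x-h)}2=\sum_kic_k\sin kh .
$$
We regard their values as vectors in $\R^2$ and denote the scalar product by a dot. Since $|u|=1$, we have $|p|^2+|q|^2=1$.

Let $s,t\in\R^2$ and $|s|+|t|\leq R$. The function
$$
\big(R|c_k|+s\cdot c_k\big)\cos kh+i\,\big(t\cdot(ic_k)\big)\sin kh
$$
is a combination of $e^{\pm ikh}$ with non-negative coefficients. Summing over $k$ and exponentiating, we see that
$$
e^{s\cdot p+it\cdot q}\,\eta\quad\textrm{has non-negative Fourier coefficients.} \eqno(16)
$$

For $s\in\mathbb C^2$ let $F_n(s)$ be the $n$-th Fourier coefficient of the even function $e^{s\cdot p}\eta$. By Parseval's identity,
$$
\sum_nF_n(s)F_n(s')=\int e^{(s+s')\cdot p}d\mu,\qquad\sum_n|F_n(s)|^2\leq e^{2|\re s|}. \eqno(17)
$$
We claim that for fixed $a,b\in\R^2$
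$$
\sum_n|F_n(a+b)F_n(a-b)-F_n(a)^2|=o(1). \eqno(18)
$$
To see this, take numbers $|\xi_n|\leq1$ and consider the entire function
$$
H(z)=\sum_n\xi_nF_n(a+zb)F_n(a-zb).
$$
By (17), $|H(z)|\leq e^{2|a|+2|b||\re z|}$. In particular $|H|\leq e^{2|a|}$ on the imaginary axis. If $z$ is real and $|a|+|z||b|\leq R$, then all the $F_n(a\pm zb)$ are non-negative by (16), and the first relation in (17) again gives $|H(z)|\leq e^{2|a|}$.

These functions $H$ form a normal family. Any limit of them as $R\to\infty$ has exponential type and is bounded on both axes. By the Phragm\'en--Lindel\"of principle, applied in each quadrant, such a limit is bounded and hence constant. So $H(1)-H(0)=o(1)$, uniformly in $\{\xi_n\}$, and this is (18).

Now fix a finite sum $Q(y)=\sum_j\alpha_je^{s_j\cdot y}$ with $\alpha_j\in\R$ and $s_j\in\R^2$. The Fourier coefficients of $Q(p)^2\eta$ are
$$
G_n=\sum_{j,l}\alpha_j\alpha_lF_n(s_j+s_l).
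$$
For a fixed $s\in\R^2$, the pairs $(s_j+s_l,\,s)$ and $(s_j+s/2,\,s_l+s/2)$ have the same midpoint. So (18) gives
$$
\sum_n\Big|G_nF_n(s)-\Big(\sum_j\alpha_jF_n(s_j+s/2)\Big)^2\Big|=o(1).
$$
Put $G_n^-=\max(-G_n,0)$. Since $F_n(s)\geq0$ for large $R$, it follows that $\sum_nG_n^-F_n(s)=o(1)$. We use this with $s=s_j+s_l$, together with the bound $G_n^-\leq\sum_{j,l}|\alpha_j\alpha_l|F_n(s_j+s_l)$, and obtain
$$
\sum_n(G_n^-)^2=o(1).
$$

For $|t|\leq R$ the Fourier coefficients of $e^{it\cdot q}\eta$ are non-negative and have $l^2$ norm $1$. Parseval's identity now gives $\int Q(p)^2\cos(t\cdot q)\,d\mu\geq-o(1)$, uniformly in $|t|\leq R$. By the Stone--Weierstrass theorem, $Q^2$ may be replaced here by any fixed continuous function $\beta\geq0$ on the closed unit disc.

Fix $\delta\in(0,1/2)$. Choose $\beta$ with $0\leq\beta\leq1$ such that $\beta(y)=1$ for $|y|^2\leq1-4\delta^2$ and $\beta(y)=0$ for $|y|^2\geq1-\delta^2$. Put
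$$
\Phi(t)=\int\beta(p)\cos(t\cdot q)\,d\mu .
$$
Then $|\Phi|\leq1$, $|\nabla\Phi|\leq1$, and $\Phi\geq-o(1)$ for $|t|\leq R$. Fix a continuous probability density $k$ on $\R^2$ with $k(0)>0$ whose Fourier transform vanishes outside the disc of radius $\delta$. Since $|q|>\delta$ wherever $\beta(p)\neq0$, we have $\int\Phi k\,dt=0$. Hence $\int\max(\Phi,0)\,k\,dt=o(1)$, and the bound on $\nabla\Phi$ gives $\Phi(0)=o(1)$.

Thus $\mu\{|q|\geq2\delta\}\leq\Phi(0)=o(1)$. As $\delta$ was arbitrary, $\int|q|^2d\mu=o(1)$. $\square$

\medskip

\textbf{Theorem 3.} \emph{Let $\varphi$ be a continuous real function on $\T$. Suppose that on some open interval $I$ it is nonlinear and is a primitive of a function of bounded variation. Then $(5)$ holds with $c=c(\varphi)>0$.}

\medskip

\emph{Proof.} Let $\sigma=d\varphi'$. This is a non-zero finite measure on $I$. Replacing $\varphi$ by $-\varphi$ if necessary, assume that its positive part $\sigma^+$ is non-zero. By the differentiation theorem for measures on the line, at $\sigma^+$-almost every point $x_0$ the ratio $\sigma^-(J)/\sigma^+(J)$ tends to $0$, and $|J|/\sigma^+(J)$ has a finite limit, as the interval $J\ni x_0$ shrinks. So there are $x_0$, $c>0$ and $r\in(0,1)$ such that $[x_0-2r,x_0+2r]\subset I$ and $\sigma(J)\geq c|J|$ for all closed intervals $J\ni x_0$ with $0<|J|\leq2r$.

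Let $\lambda$ be large. Put $u=e^{i\lambda\varphi}$, $h_0=\lambda^{-1/4}$ and $J_0=[x_0-h_0,x_0+h_0]$. We may assume that $u\in A$. For $h_0\leq h\leq r$ consider
$$
\psi(x)=\lambda(\varphi(x+h)-\varphi(x-h)),\qquad x\in J_0 .
$$
Almost everywhere $\psi'(x)=\lambda\sigma([x-h,x+h])$. This function is at least $2c\lambda h_0$ and has variation $O(\lambda)$. Integration by parts gives
$$
\int_{J_0}e^{i\psi(x)}dx=O\Big(\frac1{\lambda h_0^2}\Big)=o(|J_0|),
$$
uniformly in $h$. So for $h_0\leq|h|\leq r$ the mean of $|u(x+h)-u(x-h)|^2$ over $x\in J_0$ is at least $1$.

Apply Theorem 2 with $\varepsilon=1/2$ and average over $J_0$. We get $\mu\{|h|\geq h_0\}\leq1/2$. Therefore
$$
1/2\leq\mu\{|h|<h_0\}\leq2\lambda^{-1/4}r^{-1}\exp(C\|u\|_A),
$$
and (5) follows. $\square$

\medskip

\emph{Remark} 2. For piecewise linear $\varphi$ we have $\|e^{i\lambda\varphi}\|_A=O(\log|\lambda|)$. So Theorem 3 is sharp, and its proof shows that $e^{C_\varepsilon M}$ in Theorem 2 cannot be replaced by $e^{o(M)}$.

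\begin{center}
\textbf{\S~4. Superposition operator}
\end{center}

A continuous map of the circle into itself lifts to a function $\varphi(t)=kt+\varphi_0(t)$, where $k\in\Z$ and $\varphi_0$ is periodic. We have $\|e^{in\varphi}\|_A=\|e^{in\varphi_0}\|_A$ for $n\in\Z$. Corollary 1, Remark 1 and Theorem 3, applied to $\varphi_0$, give the following statement.

\medskip

\textbf{Theorem 4.} \emph{Let $\varphi:\T\to\T$ be a continuous map that is nonlinear and absolutely continuous on an interval $I$. Suppose that on $I$ the derivative $\varphi'$ either has modulus of continuity $O((\log\log1/\delta)^{-2})$ or has bounded variation. Then}
$$
\liminf_{|n|\to\infty}\frac{\|e^{in\varphi}\|_A}{\log|n|}>0 .
$$

An estimate valid for each $n$ allows one to treat changes of variable in series with arbitrarily sparse spectrum. Let $E\subseteq\Z$ be an infinite set, and let $\beta_n\geq1$, $n\in E$, be weights. Denote by $A(E,\beta)$ the space of functions $f=\sum_{n\in E}a_ne^{int}$ with $\sum\beta_n|a_n|<\infty$. By the closed graph theorem, the operator $f\mapsto f\circ\varphi$ takes $A(E,\beta)$ into $A(\T)$ exactly when $\|e^{in\varphi}\|_A=O(\beta_n)$ on $E$.

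Suppose that $\beta_n/\log|n|$ has lower limit $0$ on $E$. Then for every map $\varphi$ as in Theorem 4 there is $f\in A(E,\beta)$ with $f\circ\varphi\notin A(\T)$. The condition on the weights cannot be relaxed: if the lower limit is positive, every piecewise linear map takes $A(E,\beta)$ into $A(\T)$.

We leave two questions open. The first is whether the factor $(\log\log|\lambda|)^2$ can be removed from (4). The second is whether the conclusion of Theorem 4 holds for every nonlinear continuous map of the circle.

\begin{center}
\textbf{References}
\end{center}

\begin{enumerate}

\item A. Beurling, H. Helson, ``Fourier--Stieltjes transforms with bounded powers'', \emph{Math. Scand.}, \textbf{1} (1953), 120--126.

\item J.-P. Kahane, \emph{S\'eries de Fourier absolument convergentes}, Springer, Berlin, 1970.

\item V. Lebedev, ``Absolutely convergent Fourier series. An improvement of the Beurling--Helson theorem'', \emph{Funct. Anal. Appl.}, \textbf{46}:2 (2012), 121--132.

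\item S. V. Konyagin, I. D. Shkredov, ``A quantitative version of the Beurling--Helson theorem'', \emph{Funct. Anal. Appl.}, \textbf{49}:2 (2015), 110--121.

\item T. Sanders, ``The quantitative Beurling--Helson theorem'', arXiv:2604.07324 (2026).

\item P. Ohrysko, ``A proof of Kahane's conjecture in the Wiener algebra'', arXiv:2610.14981 (2026).

\item V. Lebedev, ``Quantitative estimates in Beurling--Helson type theorems'', \emph{Sbornik: Mathematics}, \textbf{201}:12 (2010), 1811--1836; arXiv:1112.5677.

\item V. Lebedev, ``Diffeomorphisms of the circle and the Beurling--Helson theorem'', \emph{Funct. Anal. Appl.}, \textbf{36}:1 (2002), 25--29.

\item B. Green, S. Konyagin, ``On the Littlewood problem modulo a prime'', \emph{Canad. J. Math.}, \textbf{61}:1 (2009), 141--164.

\item T. Sanders, ``The Littlewood--Gowers problem'', \emph{J. Anal. Math.}, \textbf{101} (2007), 123--162.

\item E. Croot, O. Sisask, ``A probabilistic technique for finding almost-periods of convolutions'', \emph{Geom. Funct. Anal.}, \textbf{20}:6 (2010), 1367--1396.

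\item M. Talagrand, ``Regularity of Gaussian processes'', \emph{Acta Math.}, \textbf{159} (1987), 99--149.

\item G. Pisier, ``On uniformly bounded orthonormal Sidon systems'', \emph{Math. Res. Lett.}, \textbf{24}:3 (2017), 893--932.

\item J.-F. M\'ela, ``Mesures $\varepsilon$-idempotentes de norme born\'ee'', \emph{Studia Math.}, \textbf{72} (1982), 131--149.

\item T. Rothvoss, ``A direct proof for Lovett's bound on the communication complexity of low rank matrices'', arXiv:1409.6366 (2014).

\item R. Eldan, ``Taming correlations through entropy-efficient measure decompositions with applications to mean-field approximation'', \emph{Probab. Theory Related Fields}, \textbf{176} (2020), 737--755.

\end{enumerate}

\end{document}
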